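\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pr}{\noindent{\bf [Proof]}\quad}
\newcommand{\prend}{\hfill\qed\medskip}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The threshold for the completeness of Kneser's neighbor graphs of unimodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any two unimodular lattices of rank $n\geq 25$ and of the same parity are $p$-neighbors for every prime $p\geq n^{Cn}$, where $C$ is an absolute constant. This is best possible apart from the value of $C$. The proof is elementary and uses isotropic vectors of a Lorentzian lattice. For even lattices, we also show, using Arthur's classification, that the $p$-neighbors of any lattice meet every isometry class in the proportion predicted by the mass formula, with relative error at most $n^{8n}/p$, as soon as $p>n^{8n}$.
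\end{abstract}

\section{Introduction}

The neighbor method of Kneser \cite{Kn} is the basic tool for classifying positive definite unimodular lattices. Two such lattices $L,L'$ of rank $n$ are (cyclic) \emph{$d$-neighbors}, written $L\sim_dL'$, if they can be placed in one Euclidean space $\bR^n$ so that $L/(L\cap L')$ is cyclic of order $d$. For a prime $p$, this relation defines a graph on the isometry classes of each parity. Hsia and J\"ochner \cite{HJ} proved that these graphs are complete when $p$ is large enough in terms of $n$. For the Niemeier lattices, Chenevier and Lannes \cite{CL} showed that the graph is complete exactly when $p\geq 47$.

It is natural to ask how large $p$ has to be for a general $n$. Let $X_n$ be the set of classes of even unimodular lattices of rank $n$, and set
\[
m_n=\sum_{L\in X_n}\frac1{|O(L)|},\qquad \omega(L)=\frac{1}{m_n|O(L)|}.
\]
An even lattice $L$ has $c_n(p)=1+p+\cdots+p^{n-2}+p^{n/2-1}$ even $p$-neighbors in $\bR L$. Let $N_p(L,L')$ be the number of those which are isometric to $L'$. Chenevier \cite{Ch1} proved that
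\[
N_p(L,L')/c_n(p)=\omega(L')+O_n(1/p).
\]
His estimate comes from a spectral gap. Since $\log m_n\sim\frac14n^2\log n$, the gap ensures completeness only when $\log p$ is of order $n^2\log n$. As far as we know, no smaller order has been published.

In this paper, we show that the true order is $n\log n$.

\begin{mainthm}[see Theorem \ref{complete} and Proposition \ref{lower}]\label{M1}
There is an absolute constant $C$ such that any two unimodular lattices of rank $n\geq25$ and of the same parity are $p$-neighbors for every prime $p\geq n^{Cn}$. Conversely, if one of the (non-empty) $p$-neighbor graphs in rank $n$ is complete, then $p\geq n^{n/4}e^{-O(n)}$.
\end{mainthm}

The idea is to view both lattices as isotropic vectors of one Lorentzian lattice. The order of the neighbor relation is then read off from their inner product. If we move one vector by the translations fixing a third isotropic vector, this inner product becomes a quadratic polynomial, and we show that it takes all large integer values.

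For even lattices, we can also count the neighbors.

\begin{mainthm}[see Theorem \ref{equi}]\label{M2}
Let $8\mid n$ and let $p>n^{8n}$ be a prime. Then for all $L,L'\in X_n$,
\[
\left|\frac{N_p(L,L')}{c_n(p)\,\omega(L')}-1\right|\leq\frac{n^{8n}}{p}.
\]
In particular, the $p$-neighbor graph on $X_n$ is complete.
\end{mainthm}

The key point is a pointwise density estimate, in the spirit of Sarnak and Xue \cite{SX}. The eigenfunctions whose normalized eigenvalue has size $p^{-g}$, with $g$ small, come from Siegel cusp forms of degree $g$. We show that their total weight at any single lattice is at most $n^{O(gn)}$, which is far below the mass.

The proof of Main Theorem \ref{M1} does not use automorphic forms, whereas Main Theorem \ref{M2} depends on the endoscopic classification \cite{Ar,Ta}. We do not determine the best constants in the exponents. By Proposition \ref{lower}, they are at least $1/4$ and $1/2$, respectively.

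\section{Some known results}\label{S:2}

We write $x^2=\ip xx$ and $|x|=\sqrt{x^2}$. A unimodular lattice is integral, and is positive definite unless stated otherwise.

\subsection{Geometry of numbers}

We use the following three facts.
\begin{itemize}
\item[(G1)] (Banaszczyk \cite{Ba}) If a lattice $\Gamma$ of rank $r$ has minimal length $\lambda$, then $\Gamma^*$ contains $r$ linearly independent vectors of length at most $r/\lambda$.
\item[(G2)] (Meyer, Cassels \cite[Chapter 6]{Ca}) An indefinite integral form $\sum f_{ij}x_ix_j$ in five variables has a non-trivial integral zero with $\max|x_i|\leq(3\sum|f_{ij}|)^2$.
\item[(G3)] (Siegel's lemma) A system of $r$ homogeneous linear equations in $s>r$ unknowns, with integer coefficients of absolute value at most $A\geq1$, has a non-zero integral solution with entries of absolute value at most $(sA)^{r/(s-r)}$.
\end{itemize}
By (G1), a unimodular lattice $L$ of rank $n$ has $n$ independent vectors of length at most $n$. Rounding along their Gram--Schmidt directions, we see that
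\begin{equation}\label{cover}
\text{every point of $\bR L$ is within distance $n^{3/2}$ of $2L$.}
\end{equation}

The mass formula \cite[Chapter 16]{CS} reads
\[
m_n=\frac{|B_{n/2}|}{n}\prod_{j=1}^{n/2-1}\frac{|B_{2j}|}{4j}.
\]
Since $|B_{2j}|=2\zeta(2j)(2j)!/(2\pi)^{2j}$, it gives
\begin{equation}\label{mass}
m_n\leq n^{n^2/4},\qquad \log m_n=\tfrac14n^2\log n+O(n^2).
\end{equation}

\subsection{Hecke eigenfunctions and theta series}\label{S:2.2}

This subsection is needed only in Section \ref{S:6}. Let $8\mid n$ and $k=n/2$. We give the real functions on $X_n$ the inner product $\sum_L\omega(L)f(L)f'(L)$. The Hecke ring of $O_n$ acts on them by commuting self-adjoint operators. It contains $T_pf(L)=\sum_{L'}N_p(L,L')f(L')$.

By an \emph{eigenfunction} we mean a common eigenvector $f$ of this ring. It has a Satake parameter $s_p(f)$ at each prime, which is a multiset of $n$ complex numbers. The eigenvalue of $T_p$ and the standard $L$-function are
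\[
\lambda_f(p)=p^{k-1}\sum_{\alpha\in s_p(f)}\alpha,\qquad
L(s,f)=\prod_p\prod_{\alpha\in s_p(f)}(1-\alpha p^{-s})^{-1};
\]
see \cite[Chapters 4 and 6]{CL}.

\begin{thm}[\cite{Ar,Ta}; see {\cite[Chapter 8]{CL}}]\label{Arthur}
For each eigenfunction $f$, there are everywhere unramified cuspidal representations $\pi_i$ of $PGL_{n_i}$ and integers $d_i\geq1$ with $\sum n_id_i=n$, such that for all $p$,
\[
s_p(f)=\bigcup_i\left\{\alpha\,p^{(d_i-1)/2-j}\ \middle|\ \alpha\in s_p(\pi_i),\ 0\leq j<d_i\right\}.
\]
If $n_i=1$, then $\pi_i$ is trivial and $d_i$ is odd.
\end{thm}

We call $(\pi_i,d_i)$ a \emph{block}, and a \emph{trivial block of size $d_i$} if $n_i=1$. By Jacquet and Shalika \cite{JS}, $|\alpha|\leq p^{1/2}$ for $\alpha\in s_p(\pi_i)$.

For $Z=X+iY$ in the Siegel upper half space of degree $g$, set
\[
\theta^{(g)}_L(Z)=\sum_{x\in L^g}e^{\pi i\,\tr({\rm Gram}(x)Z)},\qquad
\vartheta_g(f)=\sum_{L\in X_n}\omega(L)f(L)\theta_L^{(g)}.
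\]
These are modular forms of weight $k$ for $Sp_{2g}(\bZ)$, and $\vartheta_g(f)$ is a cusp form if $\vartheta_{g-1}(f)=0$.

\begin{thm}[\cite{Ra}; see {\cite[Chapters 5 and 7]{CL}}]\label{Eichler}
Let $g<k$. The map $\vartheta_g$ carries each Hecke operator of $O_n$ to a Hecke operator of $Sp_{2g}$. If $f$ is an eigenfunction and $F=\vartheta_g(f)\neq0$, then $F$ is an eigenform, and $s_p(f)$ consists of the $2g+1$ standard Satake parameters of $F$ and the numbers $p^j$ with $|j|\leq k-g-1$.
\end{thm}

\begin{thm}[\cite{Mo,GJS}]\label{pole}
Let $f$ be an eigenfunction and $1\leq g\leq k-2$. If $L(s,f)$ has a pole at $s=k-g$, then $\vartheta_g(f)\neq0$.
\end{thm}

The references state this for automorphic representations, so we recall how the level one form is obtained. By the doubling method \cite{PR}, the integral of $f$ against the spherical Siegel Eisenstein series of the split group $O(n,n)$, restricted to $O_n\times O_n$, is $L(s,f)f$ times a factor which is finite and non-zero at $s=k-g$. The Eisenstein series has at most a simple pole there. By the regularized Siegel--Weil formula \cite{Mo,GQT}, its residue is a multiple of the integral over $Z$ of the spherical theta kernel of degree $g$, after a regularizing operator has been applied in the variable $Z$. On $O_n\times O_n$, this kernel is $\theta^{(g)}_L(Z)\overline{\theta^{(g)}_{L'}(Z)}\det Y^k$. Hence the residue pairs to zero with $f$ if $\vartheta_g(f)=0$.

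Let $\mathcal F_g$ be Siegel's fundamental domain, and let
\[
(F,G)=\int_{\mathcal F_g}F\overline G\,\det Y^{k-g-1}dXdY.
\]
We have $x^tYx\geq\sqrt3/2$ for $Z\in\mathcal F_g$ and $0\neq x\in\bZ^g$ (see \cite{Kl}). By Siegel's volume formula,
\begin{equation}\label{vol}
v_g:=\int_{\mathcal F_g}\det Y^{-g-1}dXdY=2\prod_{j=1}^g\frac{(j-1)!\,\zeta(2j)}{\pi^j}\leq2g^{g(g-1)/2}.
\end{equation}
For a cusp form $F$, define a function on $X_n$ by $\vartheta_g^*F(L)=(F,\theta_L^{(g)})$. Siegel's theorem in degree $2g$ and the pullback formula give the following.

\begin{thm}[\cite{Bo,Ga}]\label{pull}
Let $k>2g+1$ and let $F$ be a cuspidal eigenform of weight $k$ and degree $g$, with standard $L$-function $L(s,F)$. Then $\vartheta_g\vartheta_g^*F=\kappa_gD_FF$, where
\[
D_F=\frac{L(k-g,F)}{\zeta(k)\prod_{j=1}^g\zeta(2k-2j)}
\]
and
\[
\kappa_g=2^{1-gk+\frac{g(g+3)}2}\pi^{\frac{g(g+1)}2}\prod_{j=0}^{g-1}\frac{\Gamma(k-\frac{g+1+j}2)}{\Gamma(k-\frac j2)}.
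\]
\end{thm}

\section{Neighbors and isotropic vectors}\label{S:3}

The description of unimodular lattices by isotropic vectors is classical; see \cite[Chapter 26]{CS} and \cite{Bor}. We prove the precise statements that we need.

Note first that $\sim_d$ is symmetric, because $L'/(L\cap L')\cong(L+L')/L$ is dual to $L/(L\cap L')$.

Let $S$ be a unimodular lattice of rank $n$ with even sublattice $S_0$. Let $M=S\oplus II_{1,1}$ be the lattice of triples $(u,a,c)\in S\times\bZ\times\bZ$ with norm $u^2-2ac$. For a primitive isotropic vector $w\in M$, the lattice
\[
L_w=(M\cap w^\perp)/\bZ w
\]
is positive definite and unimodular of rank $n$. Each $\lambda\in S_0$ defines an isometry of $M$,
\[
t_\lambda(u,a,c)=\bigl(u+a\lambda,\ a,\ c+\ip u\lambda+a\lambda^2/2\bigr).
\]
If $w=(x,a,c)$ and $w'=(y,b,c')$ are isotropic and $a,b>0$, then $c=x^2/2a$ and $c'=y^2/2b$. Therefore
\begin{equation}\label{height}
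-\ip{t_\lambda w}{w'}=\frac{|bx-ay+ab\lambda|^2}{2ab}.
\end{equation}

\begin{lmm}\label{A}
Let $w,w'\in M$ be primitive isotropic vectors with $\ip w{w'}=-h\neq0$. Then $L_w\sim_dL_{w'}$ for a divisor $d$ of $h$. If $h$ is an odd prime, we can take $d=h$.
\end{lmm}

\pr
Let $E$ be the orthogonal complement of $w,w'$ in $\bR M$ and let $\pi$ be the orthogonal projection onto $E$. Then $\pi$ embeds $L_w$ and $L_{w'}$ isometrically in $E$, and both images contain $N=M\cap E$. The map $z\mapsto\ip z{w'}$ induces an injection $L_w/N\to\bZ/h\bZ$. This proves the first assertion.

Let $h=p$ be an odd prime. Suppose that $p$ divides $\ip z{w'}$ for all $z\in M\cap w^\perp$. Since $M$ is unimodular, $w'=jw+pu$ with $j\in\bZ$ and $u\in M$, and $p\nmid j$ as $w'$ is primitive. From $0=w'^2=2jp\ip wu+p^2u^2$ we get $p\mid\ip wu$. Then $p^2\mid\ip w{w'}$, a contradiction.

Hence there are $z\in M\cap w^\perp$ and, by symmetry, $z'\in M\cap w'^\perp$ such that $\ip z{w'}$ and $\ip{z'}w$ are prime to $p$. Then
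\[
\ip{\pi z}{\pi z'}=\ip z{z'}+\frac{\ip z{w'}\ip{z'}w}{p}\notin\bZ .
\]
So the two images are different, and $d=p$.
\prend

\begin{lmm}\label{B}
Let $S\sim_dL$, and assume that $S$ is odd or $L$ is even. Then $L\cong L_w$ for a primitive isotropic vector $w=(x,d,c)$ such that $x\notin\ell S$ for every prime $\ell\mid d$.
\end{lmm}

\pr
Let $x_0/d$ generate $L/(S\cap L)$, where $x_0\in S$. Since $L=L^*$,
\[
S\cap L=\{u\in S\mid\ip u{x_0}\equiv0\bmod d\}.
\]
This has index $d$ in $S$, so $x_0\notin\ell S$ for $\ell\mid d$.

By our assumption, there is $u_0\in S$ with $u_0^2\equiv(x_0/d)^2\bmod2$. Set $x=x_0+du_0$. Then
\[
c=\frac{x^2}{2d}=d\,\frac{(x_0/d)^2+u_0^2}2+\ip{x_0}{u_0}
\]
is an integer congruent to $\ip{x_0}{u_0}$ modulo $d$, and $w=(x,d,c)$ is primitive and isotropic.

A vector $(u,m,j)$ is orthogonal to $w$ if and only if $\ip ux=mc+jd$. For given $u$ and $m$, such a $j\in\bZ$ exists if and only if $u-mu_0\in S\cap L$. The map
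\[
(u,m,j)\mapsto u-\frac mdx=(u-mu_0)-m\frac{x_0}d
\]
preserves norms on $M\cap w^\perp$, has kernel $\bZ w$, and has image $L$.
\prend

\begin{lmm}\label{C}
Let $S$ be odd, $S\sim_aL$ and $S\sim_bL'$. Then $L\sim_dL'$ for some $d\leq abn^3$.
\end{lmm}

\pr
Take $w=(x,a,c)$ and $w'=(y,b,c')$ for $L$ and $L'$ as in Lemma \ref{B}. By \eqref{cover}, there is $\lambda\in2S$ with $|x/a-y/b+\lambda|\leq n^{3/2}$. By \eqref{height}, $h=-\ip{t_\lambda w}{w'}$ satisfies $0\leq h\leq abn^3$. If $h=0$, then $t_\lambda w=w'$ and $L\cong L'$, so we take $d=1$. Otherwise we apply Lemma \ref{A}.
\prend

\section{Reduction to the cubic lattice}\label{S:4}

Next we connect any two lattices by a neighbor relation of moderate order, without prescribing this order.

\begin{lmm}\label{unit}
Let $K$ be unimodular of rank $m\geq8$. Then $K\sim_d\bZ\oplus K'$ for some unimodular $K'$ and some $d\leq m^8$.
\end{lmm}

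\pr
Take independent vectors $e_1,\dots,e_4\in K$ of length at most $m$. Applying (G2) to the form $|\sum x_ie_i|^2-x_5^2$, we find $0\neq v\in K$ whose length $d=|v|$ is an integer with
\[
d\leq\bigl(3(16m^2+1)\bigr)^2\leq m^8.
\]
We may assume that $v$ is primitive, since a rational number with integral square is an integer.

The sublattice $K_v=\{u\in K\mid\ip uv\equiv0\bmod d\}$ has cyclic quotient of order $d$ and contains $v$. The lattice $K_v+\bZ v/d$ is integral, contains $K_v$ with index $d$, and meets $K$ in $K_v$. So it is a unimodular $d$-neighbor of $K$. It contains the unit vector $v/d$, which spans an orthogonal summand.
\prend

\begin{prop}\label{far}
Let $L,L'$ be unimodular of rank $n\geq8$. Then $L\sim_d\bZ^n$ for some $d\leq n^{11n}$, and $L\sim_{d'}L'$ for some $d'\leq n^{23n}$.
\end{prop}

\pr
By Lemma \ref{unit}, there is a sequence $L=L_0,L_1,\dots,L_{n-7}$ with $L_j=\bZ^j\oplus K_j$, in which consecutive terms are neighbors of order at most $n^8$. The only unimodular lattice of rank $7$ is $\bZ^7$, so $L_{n-7}\cong\bZ^n$.

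Each $L_j$ with $j\geq1$ is odd. By Lemma \ref{C} and induction, $L$ and $L_j$ are neighbors of order at most $n^{11j}$. This gives the first assertion. The second follows from Lemma \ref{C} with $S=\bZ^n$.
\prend

The least $d$ with $L\sim_d\bZ^n$ is called the \emph{farness} of $L$ in \cite{Ch2}. Thus every unimodular lattice of rank $n\geq8$ has farness at most $n^{11n}$.

\section{Neighbors of a prescribed prime order}\label{S:5}

In this section, $n\geq25$ and $S=E_8^3\oplus S'$, where $S'$ is unimodular of rank $n-24$.

\subsection{The values of a quadratic polynomial}

\begin{lmm}\label{values}
Let $H$ be a positive integer and let $\xi\in S$ satisfy $2H\mid\xi^2$. Suppose that $\ip\xi\mu$ is prime to $H$ for some $\mu\in S_0$. Then
\[
Q(\lambda)=\frac{|\xi+H\lambda|^2}{2H}=\frac{\xi^2}{2H}+\ip\xi\lambda+H\frac{\lambda^2}2,\qquad\lambda\in S_0,
\]
takes every integer value which is at least $(nH)^{36}$.
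\end{lmm}

\pr
Set $R=n^{3/2}H\geq125$. Changing $\xi$ and $\mu$ modulo $2HS$ affects neither the hypotheses nor the set of values. So we may assume $|\xi|,|\mu|\leq R$ by \eqref{cover}.

Let $B$ be the first copy of $E_8$ in $S$. The other two copies contain twelve pairwise orthogonal roots. We identify their span with $\CO^3$, where $\CO$ is the ring of quaternions with integer coordinates, so that $|qv|^2=|q|^2|v|^2$ for $q\in\CO$ and $v\in\CO^3$.

The condition that $\CO v$ be orthogonal to $\xi$ and $\mu$ consists of eight linear equations in the twelve coordinates of $v$. Their coefficients are integers of absolute value at most $\sqrt2R$. By (G3), there is a solution $v\neq0$ with coordinates at most $288R^2$ in absolute value. Hence
\[
v^2\leq24\cdot288^2R^4\leq R^8 .
\]
Set $e=Hv^2/2$, a positive integer with $e\leq R^9$. For $\lambda=t\mu+\beta$ with $t\in\bZ$ and $\beta\in B$, we have
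\begin{equation}\label{four}
Q(\lambda+qv)=Q(\lambda)+e|q|^2\qquad(q\in\CO).
\end{equation}

We claim that $Q(t\mu+\beta)$ takes every value modulo $e$. It is a polynomial with integer coefficients in $t$ and the coordinates of $\beta$. So it suffices to work modulo a power of a prime $\ell$.

\noindent{\bf Case 1}: $\ell\mid H$. Take $\beta=0$. Modulo $\ell$, the polynomial $Q(t\mu)$ is linear in $t$ with non-zero slope $\ip\xi\mu$. Hensel's lemma applies.

\noindent{\bf Case 2}: $\ell\nmid H$. Take $t=0$, and let $\xi_B$ be the component of $\xi$ in $B$. Then
\[
Q(\beta)=Q(0)+H^{-1}\bigl(\tfrac12|\xi_B+H\beta|^2-\tfrac12\xi_B^2\bigr).
\]
The vector $\xi_B+H\beta$ runs through all classes of $B$ modulo any power of $\ell$, and $E_8$ has vectors of every even norm. This proves the claim.

We can reduce $t$ modulo $e$ and $\beta$ modulo $eB$. Since $E_8$ has covering radius $1$, every class modulo $e$ is attained with $0\leq t<e$ and $|\beta|\leq e$. For such $\lambda$,
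\[
|\xi+H\lambda|\leq R+He(R+1)\leq R^{12},
\]
and so $Q(\lambda)\leq R^{24}\leq(nH)^{36}$. The lemma now follows from \eqref{four} and Lagrange's four square theorem.
\prend

\begin{prop}\label{coprime}
Let $S\sim_aL$ and $S\sim_bL'$ with $\gcd(a,b)=1$. Assume either that $S,L,L'$ are even, or that $S$ and $ab$ are odd. Then $L\sim_pL'$ for every prime $p\geq(nab)^{36}$.
\end{prop}

\pr
Take $w=(x,a,c)$ and $w'=(y,b,c')$ as in Lemma \ref{B}. Set $H=ab$ and $\xi=bx-ay$. By \eqref{height}, $2H$ divides $\xi^2$.

Since $a$ and $b$ are coprime, $\xi\notin\ell S$ for every prime $\ell\mid H$. As $S$ is unimodular, there is $\mu\in S$ with $\ip\xi\mu$ prime to $H$. If $S$ is odd, we replace $\mu$ by $2\mu$. In both cases $\mu\in S_0$.

By Lemma \ref{values} and \eqref{height}, $\ip{t_\lambda w}{w'}=-p$ for some $\lambda\in S_0$. Since $L_{t_\lambda w}\cong L$, Lemma \ref{A} gives $L\sim_pL'$.
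\prend

\subsection{Completeness of the graph}

\begin{thm}\label{complete}
Let $L,L'$ be unimodular lattices of rank $n\geq25$ and of the same parity. Then $L\sim_pL'$ for every prime $p\geq n^{65000\,n}$.
\end{thm}

\pr
Choose $S$ of the same parity as $L$. By Proposition \ref{far}, $S\sim_aL$ with $a\leq n^{23n}$.

First we show that if $S$ is odd, then $a$ can be taken odd with $a\leq n^{24n}$. Suppose that $a$ is even, and take $w=(x,a,c)$ as in Lemma \ref{B}. After a translation by $2S$, we have $|x|\leq an^{3/2}$.

Assume that $c$ is even. If $x$ were characteristic in $S$, then $w$ would be characteristic in $M$ and $L\cong L_w$ would be even. So $x$ is not characteristic. Also $x\notin2S$. Hence $\ip x\lambda$ is odd for some $\lambda\in S_0$, and we may take $|\lambda|\leq n^{3/2}$ by \eqref{cover}. The last coordinate of $t_\lambda w$ is then odd.

Thus we may assume that $c$ is odd and $|x|\leq2an^{3/2}$, so that $c=x^2/2a\leq2an^3$. The vector $w_0=(0,1,0)$ has $L_{w_0}\cong S$ and $\ip w{w_0}=-c$. By Lemma \ref{A}, we can replace $a$ by a divisor of $c$, which is odd and at most $n^{24n}$.

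For either parity, we now apply Proposition \ref{coprime} to $S\sim_aL$ and $S\sim_1S$. It shows that $S\sim_qL$ for every prime $q\geq n^{900n}$. The same holds for $L'$.

By Bertrand's postulate, there are two distinct primes $q,q'$ between $n^{900n}$ and $4n^{900n}$. We apply Proposition \ref{coprime} again, to $S\sim_qL$ and $S\sim_{q'}L'$. Since $(nqq')^{36}\leq n^{65000\,n}$, the theorem follows.
\prend

\section{Counting the neighbors of an even lattice}\label{S:6}

We use the notation of Section \ref{S:2.2}. Since $X_8$ has one element, we assume $n\geq16$. Set $g_0=n/4-2$, so that $k\geq2g+4$ for $g\leq g_0$.

\subsection{The eigenvalues}

An eigenfunction with a trivial block of size $n-1$ has $\lambda_f(p)=c_n(p)$. It is constant, because the neighbor graph is connected \cite{Kn}.

For $1\leq g\leq g_0$, let $\CH_g$ be the span of the eigenfunctions having a trivial block of size $n-2g-1$. There is at most one such block, since its size exceeds $n/2$. Let $\CH_{g_0+1}$ be the span of the remaining non-constant eigenfunctions.

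\begin{lmm}\label{eigen}
Let $f\in\CH_g$ be an eigenfunction, where $1\leq g\leq g_0+1$. Then $|\alpha|\leq p^{k-g-1}$ for all $\alpha\in s_p(f)$. In particular, $|\lambda_f(p)|\leq np^{-g}c_n(p)$.
\end{lmm}

\pr
Let $g\leq g_0$. The large block contributes the numbers $p^j$ with $|j|\leq k-g-1$. The other blocks have $d_i\leq2g+1$. So the other $2g+1$ parameters satisfy
\begin{equation}\label{small}
|\alpha|\leq p^{g+1/2}\leq p^{k-g-7/2}.
\end{equation}

Let $g=g_0+1$, so that $k-g-1=k/2$. A trivial block has odd size, which is at most $n-2g_0-3=k+1$. Any other block has $d_i\leq k$. In both cases, its parameters have absolute value at most $p^{k/2}$.

The last assertion follows from $c_n(p)\geq p^{n-2}$.
\prend

\begin{lmm}\label{invert}
Let $1\leq g\leq g_0$ and $u\in\CH_g$. Then there is $v\in\CH_g$ such that $\vartheta_g(v)$ is a cusp form,
\[
u=\vartheta_g^*\vartheta_g(v),\qquad\text{and}\qquad\|v\|\leq3^g\kappa_g^{-1}\|u\|.
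\]
\end{lmm}

\pr
Let $f\in\CH_g$ be an eigenfunction. Then
\[
L(s,f)=L_0(s)\prod_{|j|\leq k-g-1}\zeta(s+j),
\]
where $L_0$ is an Euler product of degree $2g+1$. By \eqref{small}, it converges absolutely near $s=k-g$, and
\begin{equation}\label{Lvalue}
|L_0(k-g)|\geq\zeta(3)^{-(2g+1)}.
\end{equation}
So $L(s,f)$ has a pole at $k-g$, and $F=\vartheta_g(f)\neq0$ by Theorem \ref{pole}. This applies to every non-zero vector of the eigenspace of $f$, so $\vartheta_g$ is injective on this eigenspace.

We have $\vartheta_{g-1}(f)=0$. For $g=1$, this says that $f$ is orthogonal to the constants. For $g>1$, it follows from Theorem \ref{Eichler}, since $p^{k-g}\notin s_p(f)$. Thus $F$ is a cuspidal eigenform, and $L(s,F)=L_0(s)$.

If $f'$ is an eigenfunction with a different system of eigenvalues, then $(F,\vartheta_gf')=0$, by Theorem \ref{Eichler} and the self-adjointness of Hecke operators. Hence $\vartheta_g^*F$ lies in the eigenspace of $f$. By Theorem \ref{pull} and injectivity,
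\[
\vartheta_g^*\vartheta_g(f)=\kappa_gD_Ff .
\]
By \eqref{Lvalue}, $|D_F|\geq\zeta(3)^{-(3g+2)}\geq3^{-g}$. We obtain $v$ by expanding $u$ in an orthonormal basis of eigenfunctions and dividing each coefficient by $\kappa_gD_F$.
\prend

\subsection{A pointwise bound}

\begin{lmm}\label{theta}
Let $g\leq n/4$, $X+iY\in\mathcal F_g$ and $L\in X_n$. Then $\theta^{(g)}_L(iY/2)\leq n^{3gk}$.
\end{lmm}

\pr
Set $\rho(y)=\sum_{x\in L}e^{-\pi yx^2}$. By a packing argument, $L$ has at most $(2\sqrt m+1)^n\leq3^{mn}$ vectors of norm $2m$. Hence $\rho(n)\leq2$. The function $y^k\rho(y)=\rho(1/y)$ is increasing. So for $y\geq6/n^2$,
\[
\rho(y)\leq\rho(6/n^2)\leq2(n^3/6)^k\leq n^{3k}.
\]

Let $\Gamma$ be $\bZ^g$ with Gram matrix $Y/2$. Its minimal norm is at least $\sqrt3/4$. By (G1), $\Gamma^*$ has $g$ independent vectors of norm at most $4g^2/\sqrt3\leq n^2/6$. A basis of $\Gamma^*$ adapted to the flag that they span has Gram--Schmidt norms at most $n^2/6$. Its dual basis, taken in the reverse order, is a basis of $\Gamma$ with Gram--Schmidt norms $y_j\geq6/n^2$.

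In this basis, for suitable real numbers $a_{ij}$,
\[
\theta^{(g)}_L(iY/2)=\sum_{x_1,\dots,x_g\in L}\exp\Bigl(-\pi\sum_jy_j\bigl|x_j+\sum_{i>j}a_{ij}x_i\bigr|^2\Bigr).
\]
By Poisson summation, a Gaussian sum over a translate of $L$ is at most the sum over $L$. Summing over $x_1,\dots,x_g$ in turn, we get the bound $\prod_j\rho(y_j)\leq n^{3gk}$.
\prend

The following is the main estimate of this section.

\begin{prop}\label{density}
Let $1\leq g\leq g_0+1$ and let $\mathcal B_g$ be an orthonormal basis of $\CH_g$. Then for every $L\in X_n$,
\[
\sum_{f\in\mathcal B_g}f(L)^2\leq n^{15gk}.
\]
\end{prop}

\pr
First let $g=g_0+1$. The sum over an orthonormal basis of all functions on $X_n$ equals $1/\omega(L)=m_n|O(L)|$. The group $O(L)$ acts faithfully on $L/3L$, so $|O(L)|\leq3^{n^2}$. By \eqref{mass}, $1/\omega(L)\leq n^{n^2}$, and $n^2\leq15(n/4-1)k$.

Now let $g\leq g_0$. It suffices to show that $u(L)^2\leq n^{15gk}\|u\|^2$ for all $u\in\CH_g$. Take $v$ as in Lemma \ref{invert} and set $G=\vartheta_g(v)$, so that $u(L)=(G,\theta_L^{(g)})$.

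Let $Z\in\mathcal F_g$ and $\delta=(\det Y)^{1/g}$. Since $G$ is a cusp form, only positive definite Gram matrices $T$ occur in its Fourier expansion. They have $\det T\geq1$, so $\tr(TY)\geq g\delta$ by the inequality of arithmetic and geometric means. By Lemma \ref{theta},
\[
|G(Z)|\leq e^{-\pi g\delta/2}\sum_{K\in X_n}\omega(K)|v(K)|\,\theta_K^{(g)}(iY/2)\leq e^{-\pi g\delta/2}n^{3gk}\|v\| .
\]
We also have $|\theta_L^{(g)}(Z)|\leq n^{3gk}$ and
\[
\det Y^ke^{-\pi g\delta/2}=(\delta^ke^{-\pi\delta/2})^g\leq\Bigl(\frac{2k}{\pi e}\Bigr)^{gk}\leq\Bigl(\frac n8\Bigr)^{gk}.
\]

Since $\Gamma(x)/\Gamma(x-a)\leq x^a$ for $x>a>0$, we have $\kappa_g\geq2^{1-gk}k^{-g(g+1)/2}$. With \eqref{vol}, this gives $v_g/\kappa_g\leq2^{gk}k^{g^2}$. Integrating over $\mathcal F_g$, we obtain
\[
|u(L)|\leq3^g\,2^{gk}k^{g^2}\Bigl(\frac n8\Bigr)^{gk}n^{6gk}\|u\|\leq n^{7gk+g^2}\|u\| .
\]
As $g\leq k/2$, the exponent is at most $15gk/2$.
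\prend

\begin{thm}\label{equi}
Let $p>n^{8n}$ be a prime and let $L,L'\in X_n$. Then
\[
\left|\frac{N_p(L,L')}{c_n(p)\,\omega(L')}-1\right|\leq\frac{n^{8n}}p<1 .
\]
\end{thm}

\pr
Choose the bases $\mathcal B_g$ to consist of eigenfunctions. The spectral expansion of $T_p$ is
\[
\frac{N_p(L,L')}{c_n(p)\,\omega(L')}=1+\sum_{g=1}^{g_0+1}\sum_{f\in\mathcal B_g}\frac{\lambda_f(p)}{c_n(p)}f(L)f(L').
\]
By Lemma \ref{eigen}, the Cauchy--Schwarz inequality and Proposition \ref{density}, the double sum has absolute value at most
\[
n\sum_{g\geq1}\Bigl(\frac{n^{15n/2}}p\Bigr)^g\leq\frac{2n\cdot n^{15n/2}}p\leq\frac{n^{8n}}p .
\]
\prend

\section{Lower bounds}\label{S:7}

Finally, we check by counting that the order $n\log n$ cannot be lowered.

\begin{prop}\label{lower}
\begin{enumerate}
\item[(1)] If the $p$-neighbor graph of the odd unimodular lattices of rank $n$, or of the even ones when $8\mid n$, is complete, then $p\geq n^{n/4}e^{-O(n)}$.
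\item[(2)] Let $8\mid n$ and let $p$ be an odd prime. If $N_p(L,L')\leq2c_n(p)\omega(L')$ for all $L,L'\in X_n$, then
\[
p\geq\frac{|B_{n/2}|}{4n}=n^{n/2}e^{-O(n)}.
\]
\end{enumerate}
\end{prop}

\pr
(1) A $p$-neighbor $L'\subset\bR L$ of $L$ is determined by $K=L\cap L'$ and a generator of $L'/K$ in $K^*/K$. So there are at most $p^n\cdot p^2$ of them.

There are at least $m_n$ even classes. There are at least $m_{n-r}$ odd classes, where $1\leq r\leq8$ and $8\mid n-r$, as we see by adding $\bZ^r$ to the even lattices of rank $n-r$. By \eqref{mass}, completeness implies
\[
(n+2)\log p\geq\tfrac14n^2\log n-O(n^2).
\]

(2) Take $L\in X_n$ with a root $r$. The $p$-neighbors of $L$ correspond bijectively to the isotropic lines of $L/pL$ (see \cite[Chapter 3]{CL}). A neighbor contains $r$ if its line is orthogonal to $r$. There are $(p^{n-2}-1)/(p-1)\geq p^{n-3}$ such lines, while $c_n(p)\leq2p^{n-2}$. So a proportion at least $1/(2p)$ of the neighbors have a root.

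By Siegel's theorem, the $\omega$-average of the number of roots is $n/|B_{n/2}|$. Hence the classes with a root have total weight at most $n/|B_{n/2}|$. The hypothesis now gives $1/(2p)\leq2n/|B_{n/2}|$.
\prend

\end{document}
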